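\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remintro}{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Of}{\mathscr O}
\newcommand{\Ff}{\mathscr F}
\newcommand{\Gf}{\mathscr G}
\newcommand{\Qf}{\mathscr Q}
\newcommand{\Hr}{\mathcal H}
\newcommand{\HH}{\mathrm H}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Pic}{Pic}

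\title{Analytic cohomology and removable closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove removable singularity theorems, in every cohomological degree, for arbitrary closed subsets of a smooth Berkovich space of characteristic zero. A closed set is removable for the cohomology of bounded functions, over all extensions of the ground field, if and only if it stays nowhere dense over all these extensions. It is removable for the cohomology of $\Gm$ if its points have codimension at least two, measured by topological transcendence degree. As applications, we compute the analytic $\Gm$-cohomology of $p$-adic period domains and describe the analytic Picard group of a smooth algebraic variety.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be a complete, nontrivially valued non-archimedean field of characteristic $0$. Many spaces of $p$-adic geometry are obtained by deleting from a smooth variety a closed set which is not a subvariety. Drinfeld's symmetric space is the basic example, and the period domains of Rapoport and Zink form a much larger class. Junger \cite{J} proved that the complement of a compact family of rational hyperplanes is acyclic for $\Gm$ in the analytic topology, and he determined its units. His proof goes through the sheaf $\Of^{(r)}$ of functions with $|f|<r$ and the sheaf $\Of^{**}=1+\Of^{(1)}$. Its hardest step is an estimate for bounded functions along a Stein exhaustion, obtained from the combinatorics of tubes around hyperplanes.

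The purpose of this article is to show that these results are instances of general purity theorems, in which no structure is required of the deleted set.

Let $X$ be a smooth $k$-analytic space of dimension $d$. We call a closed subset $Z\subset X$ \emph{thin} if its inverse image $Z_L$ has empty interior in $X_L$ for every complete extension $L/k$. Our first result solves a cohomological form of Painlev\'e's problem of describing the sets which are removable for bounded functions.

\begin{theointro}\label{thA}
For a closed subset $Z\subset X$, the following conditions are equivalent.
\begin{enumerate}
\item $Z$ is thin.
\item Let $\Ff$ be $\Of^{(r)}$ for some $r>0$, or $\Of^{**}$, or a constant sheaf. For every complete extension $L/k$, every open $V\subset X_L$ and every $i\ge0$, the restriction map
\[\HH^i(V,\Ff)\longrightarrow \HH^i(V\setminus Z_L,\Ff)\]
is bijective.
\end{enumerate}
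\end{theointro}

Hypersurfaces are thin and carry divisor classes, so the sheaf $\Gm$ needs a stronger condition. For $x\in X$, let $\tau(x)$ be the topological transcendence degree of the completed residue field $\Hr(x)$ over $k$. The definition is recalled in Section~\ref{s1}. A point lying on a subvariety of dimension $e$ satisfies $\tau(x)\le e$, and a closed set on which $\tau\le d-1$ is thin.

\begin{theointro}\label{thB}
Let $Z\subset X$ be a closed subset such that $\tau(x)\le d-2$ for all $x\in Z$. For every open $V\subset X$ and every $i\ge0$,
\[\HH^i(V,\Gm)\xrightarrow{\ \sim\ }\HH^i(V\setminus Z,\Gm).\]
In particular, units and line bundles extend uniquely across $Z$.
\end{theointro}

\begin{remintro}
\begin{enumerate}
\item For an analytic subset $Z$ and $i=0$, Theorem~\ref{thA} is the Riemann extension theorem of Bartenwerfer \cite{Bar76} and L\"utkebohmert. See \cite{Lut} for the classical extension theorems, including those for line bundles. For constant sheaves and algebraic $Z$, compare Berkovich's retractions \cite{Ber99}. In higher degrees, the closest earlier results that we know are those of \cite{J}.
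\item The hypotheses can be checked point by point. They hold for closed unions of arbitrarily many subvarieties of the appropriate dimension, and also for sets such as images of perfectoid curves (Example~\ref{experf}).
\item The bound $d-2$ is optimal even for a single point (Example~\ref{exsharp}). Theorem~\ref{thB} has no complex counterpart, since $\mathbb C^2\setminus\{0\}$ carries line bundles that do not extend.
\end{enumerate}
\end{remintro}

We turn to the applications. Let $K$ be a finite extension of $\Q_p$ contained in $k$, and let $X$ be a flag variety of a split reductive $K$-group $G$. Let $D_1,\dots,D_m$ be its Schubert divisors. They form a basis of $\Pic(X)$. The $G(K)$-translates of the Schubert varieties other than $X$ form a profinite set $\mathcal S$. For a closed subset $\mathcal A\subset\mathcal S$, put
\[\mathrm{Int}(\mathcal A)=X_k^{\an}\setminus\bigcup_{Y\in\mathcal A}Y_k^{\an},\]
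and let $\mathcal A_j$ be the set of translates of $D_j$ that belong to $\mathcal A$. For a profinite set $T$, write $\Z[[T]]$ for the group of $\Z$-valued measures on $T$, and $\Z[[T]]^0$ for the subgroup of measures of mass zero.

\begin{theointro}\label{thC}
For every closed subset $\mathcal A\subset\mathcal S$,
\[\Of^*(\mathrm{Int}(\mathcal A))/k^*\simeq\bigoplus_{j=1}^m\Z[[\mathcal A_j]]^0,\qquad
\Pic(\mathrm{Int}(\mathcal A))=\bigoplus_{j\,:\,\mathcal A_j=\emptyset}\Z\,[D_j],\]
and $\HH^i(\mathrm{Int}(\mathcal A),\Gm)=0$ for $i\ge2$. This applies over $\mathbb C_p$ to every non-empty weakly admissible period domain attached to a quasi-split group and a basic isocrystal.
\end{theointro}

\begin{theointro}\label{thD}
Let $U$ be a dense open subset of a smooth, proper, connected $k$-variety $X$. Let $E_1,\dots,E_m$ be smooth varieties birational to the components of codimension one of $X\setminus U$. There is an exact sequence
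\[0\to\Pic(U)\to\Pic(U^{\an})\to\bigoplus_{j=1}^m\HH^1(E_j^{\an},\Z)\to\HH^2(X^{\an},\Gm).\]
The last group vanishes when $X$ is a projective space.
\end{theointro}

\begin{remintro}
\begin{enumerate}
\item For $X=\PP^d$ and a family of hyperplanes, Theorem~\ref{thC} gives the two main theorems of \cite{J}. The units of Drinfeld's space were also determined by Gekeler \cite{Gek}.
\item By Theorem~\ref{thD}, the complement of a Tate cubic in $\PP^2$ carries an analytic line bundle of which no nonzero power is algebraic.
\item All our results concern the analytic topology. We do not treat the \'etale topology, for which see Gilles and Junger \cite{GJ}. Nor do we treat the higher cohomology of $\Of^+$, or ground fields of positive characteristic.
\end{enumerate}
\end{remintro}

Let us describe the main steps of the proof. We do not exhaust $X\setminus Z$. We study instead the compactly supported cohomology of small neighbourhoods of one point $x\in Z$. Thinness implies that one coordinate of $x$ lies in the completed algebraic closure of the field generated by the others. Using Ax's theorem, we deduce that $x$ has an \'etale neighbourhood, with trivial residue extension, which is a family of discs and in which $x$ is as close to the zero section as we like. On such a family, Cauchy's inequalities kill compactly supported classes with coefficients in $\Of^{(b)}/\Of^{(a)}$. A trace map carries this vanishing back to $X$. A Mayer--Vietoris argument then passes from points to closed sets, and a theorem of Bartenwerfer lets $a$ tend to $0$. For $\Gm/\Of^{**}$, a family of discs contributes the constant sheaf $\Z$ on its base, and a second application of the argument proves Theorem~\ref{thB}. In the applications, Theorem~\ref{thB} allows us to discard all intersections of divisors, so that no combinatorics remains.

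\subsection*{Notation and conventions}

Analytic spaces are Hausdorff Berkovich spaces, and affinoids are strict. Smooth and \'etale are meant in the sense of \cite{Ber93}. Thus smooth spaces have no boundary, and we take them equidimensional. A \emph{chart} is an \'etale map from an open subset to $\A^d$. We write $D(\rho)$ for the open disc of radius $\rho$ and $\B$ for the closed unit disc.

The sections of $\Of^{(r)}$ are the functions with $|f(x)|<r$ at every point. Cohomology is that of the underlying topological space. It agrees with rigid analytic cohomology for the sheaves considered here (Section~\ref{s3}). We write $\HH_c$ for cohomology with compact supports, $\HH_Z$ for cohomology with supports in $Z$, and $\underline{\HH}_Z$ for the associated sheaves. A projective system is \emph{essentially zero} if each of its terms receives the zero transition map from some other term.

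\section{Independent elements and thin sets}\label{s1}

Let $M/k$ be a complete extension and $y=(y_1,\dots,y_n)\in M^n$. Put
\[r_i(y)=\inf\bigl\{|y_i-\alpha| : \alpha\in\overline M\text{ algebraic over }k(y_j:j\ne i)\bigr\}.\]
This number depends only on the point of $\A^n$ defined by $y$. We call $y$ \emph{independent} if all the $r_i(y)$ are positive, and \emph{dependent} otherwise. An independent family is algebraically independent. For a point $x$ of an analytic space, $\tau(x)$ is the largest size of an independent family in $\Hr(x)$. These notions are studied by Temkin \cite{Tem}. We prove the few facts that we need.

\begin{lem}\label{taylor}
Suppose that $r_i(y)\ge\rho>0$ for all $i$. Let $y'$ be a family in a complete extension of $M$ with $|y_i'-y_i|<\rho$ for all $i$. Then $y$ and $y'$ define the same point of $\A^n_k$.
\end{lem}

\begin{proof}
Let $P\in k[T_1,\dots,T_n]$ be nonzero. Substitute $y_j$ for $T_j$ when $j\ne i$, and factor the resulting polynomial in $T_i$. This gives
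\[P(y+te_i)=P(y)\prod_\alpha\Bigl(1+\frac t{y_i-\alpha}\Bigr),\qquad |y_i-\alpha|\ge\rho.\]
The divided derivatives therefore satisfy $|\partial_i^{[l]}P(y)|\le\rho^{-l}|P(y)|$. Applying this to each variable in turn, we get $|\partial^{[\nu]}P(y)|\le\rho^{-|\nu|}|P(y)|$ for every multi-index $\nu$. Taylor's formula gives $|P(y')|=|P(y)|$.
\end{proof}

\begin{coro}\label{trdeg}
If $\Hr(x)$ embeds isometrically over $k$ in the completion of a valued field $N$ of transcendence degree at most $e$ over $k$, then $\tau(x)\le e$. This holds if $x$ lies on an algebraic variety, or on a smooth analytic space, of dimension $e$.
\end{coro}

\begin{proof}
By Lemma~\ref{taylor}, an independent family can be moved into $N$ and remain independent. For a variety, take for $N$ the residue field of the underlying scheme point. For a smooth space, take an algebraic closure of the field generated by the coordinates of $x$ in a chart.
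\end{proof}

\begin{prop}\label{thin}
Let $Z$ be a closed subset of a smooth space $X$ of dimension $d$.
\begin{enumerate}
\item If $Z$ is thin, the coordinates of any point of $Z$ in any chart are dependent.
\item If $\tau(x)\le d-1$ for all $x\in Z$, then $Z$ is thin.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $\phi:V\to\A^d$ be a chart in which $x\in Z$ has independent coordinates. Shrink $V$ so that $x$ is the only point above $\phi(x)$. Over $L=\Hr(x)$, the point $x$ lifts to a rational point $x_L$. By Lemma~\ref{taylor}, some open polydisc $B\subset\A^d_L$ centred at $\phi_L(x_L)$ lies entirely above $\phi(x)$. The non-empty open set $\phi_L^{-1}(B)$ then lies above $x$. So it is contained in $Z_L$, and $Z$ is not thin.

2. Suppose that $Z_L$ contains a non-empty open set. We may assume that $L$ is algebraically closed and that this set lies over the domain of a chart $\phi$. \'Etale maps are open, so its image contains a closed polydisc. After an affine change of each variable, the coordinates at the Gauss point of this polydisc have algebraically independent reductions. They are therefore independent over $L$, and a fortiori the original coordinates are independent over $k$. This gives a point $x\in Z$ with $\tau(x)\ge d$.
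\end{proof}

\begin{ex}\label{experf}
The Gauss point of $\A^1$ is nowhere dense but not thin. On the other hand, let $k=\mathbb C_p$ and take any $f_1,\dots,f_d\in k\langle t^{1/p^\infty}\rangle$. They map the perfectoid disc onto a compact subset of $\A^d$, on which $\tau\le1$ by Corollary~\ref{trdeg}. Theorem~\ref{thA} applies to this set if $d\ge2$, and Theorem~\ref{thB} applies if $d\ge3$.
\end{ex}

\section{Geometry near a dependent point}

We use two classical results.
\begin{itemize}
\item (Berkovich \cite[Theorem 3.4.1]{Ber93}.) The functor $(Y,y)\mapsto\Hr(y)$ is an anti-equivalence between germs \'etale over a germ $(X,x)$ and finite separable extensions of $\Hr(x)$. In particular, an \'etale map is a local isomorphism at any point where the residue extension is trivial.
\item (Ax \cite{Ax}.) Let $F$ be complete of characteristic $0$, and let $C_F$ be the completion of $\overline F$. For a closed subgroup $\Gamma\subset\mathrm{Gal}(\overline F/F)$, the field $\overline F^{\,\Gamma}$ is dense in $C_F^{\,\Gamma}$.
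\end{itemize}
It follows from the second result that $M\cap\overline F$ is dense in $M$ for every complete field $M$ with $F\subset M\subset C_F$. Indeed, take for $\Gamma$ the image of $\mathrm{Gal}(\overline M/M)$. Its fixed field in $\overline F$ is $M\cap\overline F$, and it fixes $M$.

\begin{prop}\label{discs}
Let $x$ be a point of a smooth space $X$ of dimension $d$ whose coordinates in some chart are dependent. Let $W$ be an open neighbourhood of $x$ and let $0<\varepsilon<1$. There exist a smooth space $S$ of dimension $d-1$, an \'etale map
\[g:S\times D(1)\longrightarrow W\]
and a point $y\in S\times D(\varepsilon)$ such that $g(y)=x$ and $g$ is a local isomorphism at $y$.
\end{prop}

\begin{proof}
Let $z\in\A^d$ be the image of $x$, with coordinates $z_1,\dots,z_d\in\Hr(x)$. We may assume that $r_d(z)=0$. Let $s\in\A^{d-1}$ be the point defined by the first $d-1$ coordinates, and put $F=\Hr(s)$. We work in a completed algebraic closure of $\Hr(x)$. There $z_d\in C_F$, so $\Hr(z)\subset C_F$. Since $\Hr(x)$ is finite over $\Hr(z)$, we also have $\Hr(x)\subset C_F$. Hence $F_\infty=\Hr(x)\cap\overline F$ is dense in $\Hr(x)$.

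The compositum $F_\infty\Hr(z)$ is finite over $\Hr(z)$, hence closed, so it equals $\Hr(x)$. Choose a finite extension $F_1\subset F_\infty$ of $F$ with $F_1\Hr(z)=\Hr(x)$. Let $(S_1,s_1)$ be the corresponding \'etale germ over $(\A^{d-1},s)$. The inclusion $F_1\subset\Hr(x)$ and the element $z_d$ define a point $y_1\in S_1\times\A^1$ above $z$, with $\Hr(y_1)=\Hr(x)$. The germs $(S_1\times\A^1,y_1)$ and $(X,x)$ are therefore isomorphic. Shrinking $W$, we may assume that it is open in $S_1\times\A^1$ and that $x=y_1$.

The fibre of $W$ over $s_1$, extended to $C_F$, is an open neighbourhood of the rational point $z_d$. It contains the closed disc of centre $z_d$ and radius $|c|$ for some $c\in k^*$. By density, there is a finite extension $F_2\subset F_\infty$ of $F_1$ containing an element at distance less than $\varepsilon|c|$ from $z_d$. Let $\nu:(S,s_2)\to(S_1,s_1)$ be the corresponding \'etale germ. The local ring at $s_2$ has dense image in $F_2$. So, after shrinking $S$, there is $a\in\Of(S)$ with $|a(s_2)-z_d|<\varepsilon|c|$. Consider the \'etale map
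\[g:S\times\A^1\to S_1\times\A^1,\qquad (v,u)\mapsto(\nu(v),\,a(v)+cu).\]
It sends the fibre of $S\times\B$ over $s_2$ into $W$. The projection $S\times\B\to S$ is topologically proper, so we may shrink $S$ to get $g(S\times\B)\subset W$.

Let $y$ be the point defined by the inclusion $F_2\subset\Hr(x)$ and the element $(z_d-a(s_2))/c$. It lies in $S\times D(\varepsilon)$ and maps to $x$, and $\Hr(y)=\Hr(x)$.
\end{proof}

\section{Tools and strategy}\label{s3}

We shall work with the following sheaves, where $M$ is an abelian group:
\begin{equation}\label{list}
M,\qquad \Of^{(b)}/\Of^{(a)}\ \ (0<a<b),\qquad \Of^{**}/(1+\Of^{(a)})\ \ (0<a<1),\qquad \Qf=\Gm/\Of^{**}.
\end{equation}
We say that the first three are \emph{of bounded type}. The local ring at a point $x$ has dense image in $\Hr(x)$, and the conditions defining these sheaves are open. Hence each stalk at $x$ is the corresponding subquotient of $\Hr(x)$, or is $M$. For example,
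\[(\Of^{(b)}/\Of^{(a)})_x=\{f\in\Hr(x):|f|<b\}\big/\{f\in\Hr(x):|f|<a\}.\]
Consequently, the topological restriction of one of these sheaves to an analytic domain, or to a fibre of a morphism, is the sheaf of the same name there.

The same description shows that $\Of/\Of^{(r)}$ and the sheaves \eqref{list} are overconvergent on the rigid site. On a good paracompact space, rigid and topological cohomology agree for such sheaves and for $\Of$; see \cite[Proposition 1.3.6]{Ber93} and \cite{dJvdP}. They therefore agree for $\Of^{(r)}$. They also agree for $\Of^{**}$ and $\Gm$, because
\begin{equation}\label{log}
\log:1+\Of^{(a)}\xrightarrow{\ \sim\ }\Of^{(a)}\qquad\text{for $a$ small enough.}
\end{equation}
We can thus use the next two theorems, which hold over any complete nontrivially valued field.

\begin{theo}[van der Put {\cite[3.10, 3.15, 3.25]{vdP}}]\label{vdp}
Closed polydiscs and closed annuli have no higher cohomology with coefficients in a constant sheaf, in $\Of^{(r)}$ or in $\Gm$.
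\end{theo}

\begin{theo}[Bartenwerfer \cite{Bar81}; see also \cite{KST}]\label{bart}
Let $A$ be a smooth affinoid in the sense of rigid geometry, and let $i\ge1$. The projective system $\HH^i(A,\Of^{(r)})$, $r\to0$, is essentially zero.
\end{theo}

We also need two topological facts. On a space of dimension $d$, the groups $\HH^i_c$ vanish for $i>d$ and all sheaves, because compact subsets have topological dimension at most $d$ \cite[Proposition 1.2.18]{Ber93}. Every point of a smooth space has a basis of contractible open neighbourhoods \cite[Theorem 9.1]{Ber99}.

\begin{lem}\label{line}
Let $F/k$ be a complete extension. A closed disc over $F$ and the line $\PP^1_F$ are acyclic for constant sheaves, for $\Of^{(r)}$, and for $1+\Of^{(a)}$ with $0<a\le1$.
\end{lem}

\begin{proof}
For the first two sheaves, use Theorem~\ref{vdp}, the standard covering of $\PP^1$ by two discs, and the splitting of Laurent series. For the third we follow \cite{vdP} and \cite{J}. The case of small $a$ is given by \eqref{log}. The isomorphism $(1+\Of^{(a)})/(1+\Of^{(a^2)})\simeq\Of^{(a)}/\Of^{(a^2)}$ then gives all $a<1$. The case $a=1$ follows because cohomology of a compact space commutes with filtered colimits.
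\end{proof}

Section~\ref{s4} gives a pointwise criterion for the vanishing of local cohomology. We check it for the sheaves of bounded type in Section~\ref{s5}, and for $\Qf$ in Section~\ref{s6}.

\section{From points to closed sets}\label{s4}

In this section $X$ is a locally compact Hausdorff space and $\Ff$ is an abelian sheaf on $X$. We assume that $\HH^i_c(W,\Ff)=0$ for all open $W$ and all $i$ beyond a fixed bound. We omit $\Ff$ from the notation.

\begin{defi}
A point $x$ is \emph{negligible} for $\Ff$ if every open neighbourhood $W$ of $x$ contains an open neighbourhood $V$ of $x$ such that $\HH^i_c(V)\to\HH^i_c(W)$ is zero for all $i$.
\end{defi}

The induction in the next proof is modelled on Wilder's argument in the theory of cohomology manifolds \cite[II.17]{Bre}.

\begin{prop}\label{topo}
If every point of a closed set $Z$ is negligible for $\Ff$, then $\HH^i_{Z\cap V}(V,\Ff)=0$ for every open $V$ and every $i$.
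\end{prop}

\begin{proof}
\emph{Step 1.} We prove the following statement by descending induction on $i$: if $C\subset Z$ is compact and $W\supset C$ is open, there is an open set $V$ with $C\subset V\subset W$ such that $\HH^i_c(V)\to\HH^i_c(W)$ is zero. It is trivial for large $i$. Assume it for $i+1$.

Fix $W$, and call a compact subset of $Z\cap W$ \emph{good} if it admits such a $V$ in degree $i$. By hypothesis, each point of $Z\cap W$ has a good neighbourhood in $Z$. Compact subsets of good sets are good. So it suffices to show that the union of two good sets $C_1,C_2$ is good.

Choose open sets $W_j$ with $C_j\subset W_j\subset W$ such that $\HH^i_c(W_j)\to\HH^i_c(W)$ is zero. By induction, there is an open set $N$ with $C_1\cap C_2\subset N\subset W_1\cap W_2$ such that $\HH^{i+1}_c(N)\to\HH^{i+1}_c(W_1\cap W_2)$ is zero. The compact sets $C_1\setminus N$ and $C_2\setminus N$ are disjoint. Hence there are open sets $V_j$ with $C_j\subset V_j\subset W_j$ and $V_1\cap V_2\subset N$. Consider the Mayer--Vietoris sequence
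\[\HH^i_c(W_1)\oplus\HH^i_c(W_2)\to\HH^i_c(W_1\cup W_2)\xrightarrow{\ \partial\ }\HH^{i+1}_c(W_1\cap W_2).\]
If a class in the middle group comes from $V_1\cup V_2$, its boundary comes from $V_1\cap V_2$, and is therefore zero. Such a class comes from the left-hand group, so it vanishes in $\HH^i_c(W)$. Thus $C_1\cup C_2$ is good.

\emph{Step 2.} Let $C\subset Z$ be compact, and let $N$ run over its compact neighbourhoods. We have $\Z_C=\varinjlim_N\Z_N$ and $\HH^*_N(X)=\mathrm{Ext}^*(\Z_N,\Ff)$. This gives a spectral sequence
\[{\varprojlim_N}^{\,p}\;\HH^q_N(X)\Longrightarrow\HH^{p+q}_C(X).\]
If $N\subset V\subset W\subset N'$ with $V$ and $W$ open, the map $\HH^q_N(X)\to\HH^q_{N'}(X)$ factors through $\HH^q_c(V)\to\HH^q_c(W)$. By Step 1, the system $\HH^q_N(X)$ is essentially zero. All derived limits of an essentially zero system over a directed set vanish. Hence $\HH^*_C(X)=0$.

\emph{Step 3.} If $V$ is relatively compact, $Z\cap V$ is the difference of the compact sets $Z\cap\overline V$ and $Z\cap\partial V$. Step 2 and the long exact sequence of supports give $\HH^*_{Z\cap V}(V)=0$. So all the sheaves $\underline\HH^i_Z(\Ff)$ vanish, and the result follows for every $V$.
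\end{proof}

\section{Analytic cohomology with coefficients in $\Of^{(r)}$ and $\Of^{**}$}\label{s5}

\subsection{Families of discs}

\begin{lem}\label{reldisc}
Let $S$ be a smooth space and $\rho\in|k^*|$. Let $f:S\times D(\rho)\to S$ be the projection.
\begin{enumerate}
\item Let $\Gf$ be of bounded type. There is $\varepsilon\in|k^*|$ with $\varepsilon<1$, independent of $S$, such that
\[\HH^i_c(S\times D(\varepsilon),\Gf)\to\HH^i_c(S\times D(1),\Gf)\]
is zero for all $i$.
\item We have $Rf_!\Qf\simeq\Z[-1]$. The divisor class of any section of $f$ corresponds to $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gf$ be any of the sheaves \eqref{list}. By topological base change, the stalk of $R^qf_!\Gf$ at $s$ is $\HH^q_c(D(\rho)_F,\Gf)$, where $F=\Hr(s)$. It vanishes for $q\ge2$. The complement $A_\rho$ of $D(\rho)_F$ in $\PP^1_F$ is a closed disc centred at $\infty$, and there is an exact sequence
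\[0\to\HH^0_c(D(\rho)_F)\to\HH^0(\PP^1_F)\to\HH^0(A_\rho)\to\HH^1_c(D(\rho)_F)\to\HH^1(\PP^1_F)\to\HH^1(A_\rho).\]

1. By Lemma~\ref{line}, the last two groups vanish, and $\HH^0(\PP^1_F,\Gf)$ consists of constants. Thus $Rf_!\Gf$ is concentrated in degree $1$, and its stalk is $\HH^0(A_\rho,\Gf)$ modulo constants. It suffices to show that the restriction to $A_1$ of a section of $\Gf$ on $A_\varepsilon$ is constant. Indeed, the map between the two sheaves $R^1f_!\Gf$ is then zero.

For a constant sheaf there is nothing to prove. By Lemma~\ref{line}, a section of $\Of^{(b)}/\Of^{(a)}$ on $A_\varepsilon$ lifts to a function $h=\sum_{n\ge0}c_nu^{-n}$ with $\max|c_n|\varepsilon^{-n}<b$. On $A_1$ we have $|h-c_0|<\varepsilon b$, so any $\varepsilon\le a/b$ works. A section of $\Of^{**}/(1+\Of^{(a)})$ lifts to a principal unit $h$. On $A_1$ we have $|h/h(\infty)-1|<\varepsilon$, so any $\varepsilon\le a$ works.

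2. By Lemma~\ref{line} and Theorem~\ref{vdp},
\[\HH^0(\PP^1_F,\Qf)=\HH^0(A_\rho,\Qf)=F^*/(1+\mathfrak m_F),\qquad \HH^1(A_\rho,\Qf)=0,\]
and $\HH^1(\PP^1_F,\Qf)=\Pic(\PP^1_F)=\Z$. So $f_!\Qf=0$, and the degree identifies each stalk of $R^1f_!\Qf$ with $\Z$. A section of $f$ is a Cartier divisor whose support is proper over $S$. Its class is a global section of $R^1f_!\Qf$ which has degree $1$ in every fibre.
\end{proof}

\subsection{Transfers}

The map $g$ of Proposition~\ref{discs} need not be injective. We compensate for this with transfers, as one does with Nisnevich neighbourhoods in motivic cohomology.

\begin{lem}\label{transfer}
Let $g:Y\to W$ be an \'etale map of smooth spaces, and let $\Gf$ be one of the sheaves \eqref{list}. There are maps $\HH^i_c(Y,\Gf)\to\HH^i_c(W,\Gf)$ with the following property. If $g$ maps an open set $Y_0\subset Y$ isomorphically onto $V\subset W$, then the composite
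\[\HH^i_c(V,\Gf)=\HH^i_c(Y_0,\Gf)\to\HH^i_c(Y,\Gf)\to\HH^i_c(W,\Gf)\]
is extension by zero.
\end{lem}

\begin{proof}
The fibres of $g$ are discrete. Hence $g_!$ is exact and $(g_!\Gf)_x=\bigoplus_{g(y)=x}\Gf_y$. Define $\Gf_y\to\Gf_x$ by the trace of $\Hr(y)/\Hr(x)$ in the additive case, by the norm in the multiplicative cases, and by multiplication by $[\Hr(y):\Hr(x)]$ for a constant sheaf. These maps are well defined by the ultrametric inequality.

We check that they define a morphism of sheaves $g_!\Gf\to\Gf$. If $g$ is finite, they are induced by the trace, the norm or the rank of the locally free algebra $g_*\Of_Y$. In general, let $\sigma$ be a section of $g_!\Gf$ near $x$. Its support meets $g^{-1}(x)$ in finitely many points. Since $g$ is \'etale, these points have disjoint open neighbourhoods $Y_j$ which are finite over a common neighbourhood of $x$. The support of $\sigma$ is proper over the base, so it lies in $\bigsqcup Y_j$ once this neighbourhood is small enough. We are reduced to the finite case.

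Now apply $\HH^i_c(W,-)$. The last assertion holds because $\Gf_y\to\Gf_x$ is the identity for $y\in Y_0$.
\end{proof}

\begin{coro}\label{negl}
A point whose coordinates in some chart are dependent is negligible for every sheaf $\Gf$ of bounded type.
\end{coro}

\begin{proof}
Let $W$ be an open neighbourhood of the point. Take $\varepsilon$ from Lemma~\ref{reldisc}, and then $g$ and $y$ from Proposition~\ref{discs}. Let $Y_0\subset S\times D(\varepsilon)$ be an open neighbourhood of $y$ which maps isomorphically onto an open set $V$. Extension by zero factors as
\[\HH^i_c(V,\Gf)\to\HH^i_c(S\times D(\varepsilon),\Gf)\xrightarrow{\ 0\ }\HH^i_c(S\times D(1),\Gf)\to\HH^i_c(W,\Gf).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

\begin{lem}\label{complete}
Let $(r_n)$ be a sequence decreasing to $0$. On a smooth space, $R\varprojlim_n\Of^{(r_n)}=0$.
\end{lem}

\begin{proof}
The derived sections of this complex on an open set $V$ are $R\varprojlim R\Gamma(V,\Of^{(r_n)})$. Given $x\in V$, choose an affinoid $A$ and an open set $V'$ with $x\in V'\subset A\subset V$. Restriction from $V$ to $V'$ factors through $R\varprojlim R\Gamma(A,\Of^{(r_n)})$. We claim that this last complex is zero. The cohomology of positive degree does not contribute, by Theorem~\ref{bart}. Moreover
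\[\varprojlim\Of^{(r_n)}(A)={\varprojlim}^1\Of^{(r_n)}(A)=0,\]
because the reduced affinoid algebra $\Of(A)$ is separated and complete for the spectral norm. So all the stalks of $R\varprojlim\Of^{(r_n)}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
If $Z$ is not thin, condition 2 fails for $i=0$ on a non-empty open set $V\subset Z_L$.

Suppose that $Z$ is thin. Then $Z_L$ is thin in $X_L$, so we may assume $L=k$. By Proposition~\ref{thin}, Corollary~\ref{negl} and Proposition~\ref{topo}, we have
\[R\Gamma_{Z\cap V}(V,\Gf)=0\]
for every sheaf $\Gf$ of bounded type. This settles the constant sheaves.

Put $r_n=2^{-n}r$. The vanishing for $\Of^{(r_n)}/\Of^{(r_{n+1})}$ shows that the transition maps of the system $R\Gamma_{Z\cap V}(V,\Of^{(r_n)})$ are isomorphisms. Its derived limit is zero by Lemma~\ref{complete}. Hence $R\Gamma_{Z\cap V}(V,\Of^{(r)})=0$.

Finally, by \eqref{log}, the sheaf $\Of^{**}$ is an extension of a sheaf of bounded type by some $\Of^{(a)}$.
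\end{proof}

\section{Analytic cohomology with coefficients in $\Gm$}\label{s6}

By Theorem~\ref{thA}, the sheaves $\Gm$ and $\Qf$ have the same cohomology with supports in any thin set.

\subsection{Sets of codimension two}

\begin{proof}[Proof of Theorem~\ref{thB}]
The set $Z$ is thin by Proposition~\ref{thin}. By Proposition~\ref{topo}, it suffices to show that each $x\in Z$ is negligible for $\Qf$.

Let $W$ be an open neighbourhood of $x$. Take $g:S\times D(1)\to W$ and $y$ as in Proposition~\ref{discs}, and let $s\in S$ be the image of $y$. Since $\Hr(s)\subset\Hr(y)=\Hr(x)$, we have $\tau(s)\le d-2<\dim S$. By Corollary~\ref{negl}, the point $s$ is negligible for the constant sheaf $\Z$. Choose an open neighbourhood $S'$ of $s$ such that $\HH^*_c(S',\Z)\to\HH^*_c(S,\Z)$ is zero. By the second part of Lemma~\ref{reldisc}, the map
\[\HH^*_c(S'\times D(1),\Qf)\to\HH^*_c(S\times D(1),\Qf)\]
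is zero. Now apply Lemma~\ref{transfer} to a small neighbourhood $Y_0\subset S'\times D(1)$ of $y$.
\end{proof}

\subsection{Families of disjoint divisors}

Let $T$ be a metrizable profinite set. Let $\mathscr M$ be the sheaf on $T$ whose sections on a compact open set $T_0$ are $\Z[[T_0]]$. The locally constant functions $T_0\to\Z$ form a free abelian group of at most countable rank, whose dual is $\Z[[T_0]]$. By Specker's theorem \cite{Spe}, every homomorphism $\Z[[T_0]]\to\Z$ is integration against such a function. Consequently:
\begin{equation}\label{specker}
\text{a homomorphism $\Z[[T_0]]\to\Z[[T_1]]$ is determined by its values on Dirac masses.}
\end{equation}

\begin{defi}
Let $A$ be an affinoid domain in a smooth space of dimension $d-1$, and let $S$ be its interior. Let $T'\subset T$ be compact and open. Let $t\mapsto h_t$ be a continuous map $T'\to\Of(A)$ such that the graphs of the $h_t$ are pairwise disjoint. The union of these graphs in $S\times\A^1$ is a closed set homeomorphic to $S\times T'$. We call it a \emph{model}. A closed set $Z\subset X$ with a continuous map $q:Z\to T$ is a \emph{lamination} if, near each point of $Z$, the triple $(X,Z,q)$ is isomorphic to an open part of a model.
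\end{defi}

\begin{ex}\label{straight}
A smooth divisor $E$ is a lamination over a point. Indeed, near $x\in E$, choose a chart whose last coordinate is an equation of $E$. The germs $(X,x)$ and $(E\times\A^1,(x,0))$ are \'etale over the same germ of $\A^d$ and have the same residue field. So they are isomorphic over $\A^d$.
\end{ex}

\begin{prop}\label{lamin}
Let $(Z,q)$ be a lamination. Then $\underline\HH^i_Z(\Gm)=0$ for $i\ne1$, and
\[\underline\HH^1_Z(\Gm)\simeq q^{-1}\mathscr M.\]
The Dirac mass at $t$ corresponds to the class of the divisor $q^{-1}(t)$.
\end{prop}

\begin{proof}
The set $Z$ is thin by Corollary~\ref{trdeg} and Proposition~\ref{thin}, so we may replace $\Gm$ by $\Qf$. In a model, the sets $Z_0=S_0\times T_0$, with $S_0\subset S$ open and contractible and $T_0\subset T'$ compact and open, form a basis of the topology of $Z$. We compute the cohomology of $S_0\times\PP^1$ with supports in $Z_0$.

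Choose $\varepsilon_n\in|k^*|$ decreasing strictly to $0$, and put
\[V_n=\bigcup_{t\in T_0}\{|u-h_t|<\varepsilon_n\}\subset S_0\times\PP^1.\]
The complement of $V_n$ is closed and lies in the interior of the complement of $V_{n+1}$. These complements exhaust the complement of $Z_0$. If $f_n:V_n\to S_0$ is the projection, we get
\[R\Gamma_{Z_0}(S_0\times\PP^1,\Qf)=R\varprojlim_nR\Gamma(S_0,Rf_{n!}\Qf).\]

The fibre of $V_n$ at $s$ is a finite disjoint union of open discs with rational centres. They are indexed by the classes of the equivalence relation $|h_t(s)-h_{t'}(s)|<\varepsilon_n$ on $T_0$. By Lemma~\ref{reldisc}, $Rf_{n!}\Qf=\mathscr R_n[-1]$, where the stalk of $\mathscr R_n$ at $s$ is free on these classes.

Let $\overline T$ be a finite partition of $T_0$ into compact open sets on which $\|h_t-h_{t'}\|_A<\varepsilon_n$. The classes of the graphs define a surjection from the constant sheaf $\Z[\overline T]$ onto $\mathscr R_n$. On the other hand, by compactness, $|h_t(s)-h_{t'}(s)|$ has a positive lower bound when $s\in A$ and $t,t'$ lie in different parts of $\overline T$. So for $l$ large, the equivalence relations attached to $\varepsilon_l$ refine $\overline T$ at every $s$. Writing $\mathscr R_l$ as a quotient of $\Z[\overline T']$ for a finer partition $\overline T'$, we see on stalks that $\Z[\overline T']\to\Z[\overline T]$ factors through $\mathscr R_l$.

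Thus $(\mathscr R_n)$ and $(\Z[\overline T])$ are isomorphic as pro-sheaves. The space $S_0$ is contractible, and the transition maps of $(\Z[\overline T])$ are surjective. Hence
\[R\Gamma_{Z_0}(S_0\times\PP^1,\Qf)=\Z[[T_0]][-1],\]
and Dirac masses correspond to the classes of the graphs. By \eqref{specker}, these identifications are compatible with restriction and with changes of model. The proposition follows.
\end{proof}

\section{Study of Schubert arrangements}

We keep the notation of Theorem~\ref{thC} and write $X$ for $X_k^{\an}$, and likewise for subvarieties. Let $B$ be the Borel subgroup defining the Schubert varieties. By the Iwasawa decomposition, there is a compact open subgroup $H\subset G(K)$ with $G(K)=HB(K)$. Thus $\mathcal S$ is a finite disjoint union of $H$-orbits, and this defines its topology. The action of $H$ on $X$ is continuous, so $Z=\bigcup_{Y\in\mathcal A}Y$ is closed. Put $T=\bigsqcup_j\mathcal A_j$.

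\begin{lem}\label{bad}
There is a closed $H$-stable subset $Z'\subset X$ which is a union of subvarieties of codimension at least $2$ and contains
\begin{enumerate}
\item every member of $\mathcal S$ of codimension at least $2$;
\item the intersection of any two distinct divisors in $\mathcal S$.
\end{enumerate}
\end{lem}

\begin{proof}
For each pair $(j,l)$, consider the nonzero $K$-rational sections of $\Of(D_l)|_{D_j}$. The variety $D_j$ is geometrically integral, so their zero loci have codimension at least $2$ in $X$. These loci are parametrized by the $K$-points of a projective space, which form a compact set. Hence their union is closed. Let $Z_0'$ be the union of these sets for all $(j,l)$ and of the Schubert varieties of codimension at least $2$. Then $Z'=HZ_0'$ has the required properties.
\end{proof}

The set $Z^\circ=Z\setminus Z'$ is the disjoint union of the sets $E\setminus Z'$ for $E\in T$. Let $q:Z^\circ\to T$ be the resulting map, and put $D_j^\circ=D_j\setminus Z'$.

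\begin{lem}\label{schlam}
There is a homeomorphism $Z^\circ\simeq\bigsqcup_j\mathcal A_j\times D_j^\circ$ over $T$, and $(Z^\circ,q)$ is a lamination in $X\setminus Z'$.
\end{lem}

\begin{proof}
The group $H$ is profinite, so there is a continuous map $\sigma:\mathcal A_j\to H$ with $\sigma(E)D_j=E$. The map $(E,y)\mapsto\sigma(E)y$ sends the compact space $\bigsqcup_j\mathcal A_j\times D_j$ onto $Z$. Over $Z^\circ$ it is proper and bijective, hence a homeomorphism.

Let $x\in Z^\circ$ lie on $E_0\in\mathcal A_j$. Then $x$ lies in the open cell of $E_0$, so $E_0$ is smooth at $x$. Near $E_0$ in $\mathcal A_j$, choose sections of $\Of(D_j)$ which cut out the divisors $E$ and depend continuously on $E$. Trivializing the line bundle near $x$, we get local equations $f_E$. By Example~\ref{straight}, after rescaling, $x$ has a neighbourhood $A\times\B\subset X\setminus Z'$ on which $f_{E_0}$ is the coordinate $u$ of $\B$.

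For $E$ in a small compact open neighbourhood $T'$ of $E_0$, we have $f_E=u-e_E$ with $\|e_E\|\le1/2$. The map $h\mapsto e_E(\cdot,h)$ is a contraction of the unit ball of $\Of(A)$. Its fixed point $h_E$ depends continuously on $E$, and $E\cap(A\times\B)$ is the graph of $h_E$. These graphs are disjoint because $A\times\B$ does not meet $Z'$. Finally, the union of the divisors in $T\setminus T'$ is closed and does not contain $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
The space $D_j^\circ$ is the complement of a thin closed set in the open cell $\A^{d-1}$ of $D_j$. By Theorem~\ref{thA}, it has the cohomology of a point for all constant sheaves. The projection $\mathcal A_j\times D_j^\circ\to D_j^\circ$ is proper with profinite fibres. So the derived direct image of $q^{-1}\mathscr M$ under it is the constant sheaf $\Z[[\mathcal A_j]]$. Proposition~\ref{lamin} now gives
\[R\Gamma_{Z^\circ}(X\setminus Z',\Gm)=\Z[[T]][-1].\]

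By Theorem~\ref{thB} and Corollary~\ref{trdeg}, removing $Z'$ changes the $\Gm$-cohomology of neither $X$ nor $\mathrm{Int}(\mathcal A)$. We obtain an exact sequence
\[0\to k^*\to\Of^*(\mathrm{Int}(\mathcal A))\to\bigoplus_j\Z[[\mathcal A_j]]\xrightarrow{\ c\ }\bigoplus_j\Z[D_j]\to\Pic(\mathrm{Int}(\mathcal A))\to0,\]
where we have used GAGA for $\Pic(X)$. We also obtain isomorphisms
\[\HH^i(X,\Gm)\simeq\HH^i(\mathrm{Int}(\mathcal A),\Gm)\qquad(i\ge2).\]
The map $c$ sends the Dirac mass at $E\in\mathcal A_j$ to $[E]=[D_j]$. By \eqref{specker}, it is the total mass on each summand. This gives the units and the Picard group.

The isomorphisms show that $\HH^i(\mathrm{Int}(\mathcal A),\Gm)$ is independent of $\mathcal A$ for $i\ge2$. Take $\mathcal A=\{D_1,\dots,D_m\}$, so that $\mathrm{Int}(\mathcal A)=\A^d$. This is an increasing union of closed polydiscs. By Theorem~\ref{vdp} and the Milnor exact sequence, $\HH^i(\A^d,\Gm)=0$ for $i\ge2$.

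It remains to explain the application to period domains. Consider a quasi-split group over $\Q_p$ and a basic isocrystal, which we may take to be decent, with automorphism group $J$. The complement of the weakly admissible locus in the flag variety is a finite union of sets
\[\bigcup_{g\in J(\Q_p)/P_i(\Q_p)}gY_i.\]
Here $P_i$ is a parabolic subgroup of $J$, and $Y_i$ is a $P_i$-stable closed union of Schubert cells; see \cite{Orl} and \cite[Section 5]{CDHN}. All these data are defined over a finite extension $K$ which splits the group, and $J(\Q_p)$ acts through $G(K)$. The quotients $J(\Q_p)/P_i(\Q_p)$ are compact. Hence a non-empty period domain is $\mathrm{Int}(\mathcal A)$ for a closed subset $\mathcal A\subset\mathcal S$.
\end{proof}

\section{Some consequences for algebraic varieties}

By Theorem~\ref{thA}, the cohomology of $Y^{\an}$ with coefficients in $\Of^{(r)}$, in $\Of^{**}$ or in a constant sheaf is a birational invariant of a smooth variety $Y$, whether or not $Y$ is proper.

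\begin{proof}[Proof of Theorem~\ref{thD}]
Give $Z=X\setminus U$ its reduced structure. Let $Z'$ be the union of its singular locus and of its components of codimension at least $2$. By Theorem~\ref{thB}, removing $Z'$ does not change the $\Gm$-cohomology of $X^{\an}$. The set $Z\setminus Z'$ is a smooth divisor whose components are birational to the $E_j$. Example~\ref{straight}, Proposition~\ref{lamin} and birational invariance give a long exact sequence
\[\cdots\to\bigoplus_j\HH^{i-1}(E_j^{\an},\Z)\to\HH^i(X^{\an},\Gm)\to\HH^i(U^{\an},\Gm)\to\bigoplus_j\HH^{i}(E_j^{\an},\Z)\to\cdots.\]
For $i=1$, the first map is the divisor class map $\Z^m\to\Pic(X^{\an})=\Pic(X)$, whose cokernel is $\Pic(U)$. This gives the stated sequence. Taking $X=\PP^d$ and $U=\A^d$ shows that $\HH^i(\PP^{d,\an},\Gm)=0$ for $i\ge2$.
\end{proof}

\begin{ex}
Let $E\subset\PP^2$ be a smooth curve and $U=\PP^2\setminus E$. Then
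\[\Pic(U^{\an})/\Pic(U)\simeq\HH^1(E^{\an},\Z).\]
This group is zero if $E$ has good reduction, and is $\Z$ if $E$ is a Tate cubic.
\end{ex}

\begin{ex}\label{exsharp}
Let $\eta$ be the Gauss point of a line $\ell\subset\PP^{2,\an}$, so that $\tau(\eta)=1=d-1$. By Theorem~\ref{thA}, removing $\eta$ does not change the cohomology of $\Of^{(r)}$. However, Proposition~\ref{lamin} gives
\[\HH^2_{\{\eta\}}(\PP^{2,\an},\Gm)=\HH^1_{\{\eta\}}(\ell,\Z)=\Z^{\pi_0(\ell\setminus\{\eta\})}/\Z.\]
Since $\HH^2(\PP^{2,\an},\Gm)=0$, the group $\Pic(\PP^{2,\an}\setminus\{\eta\})$ surjects onto this uncountable group. So the bound in Theorem~\ref{thB} cannot be improved.
\end{ex}

\end{document}
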